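\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{Almost everywhere convergence of Ramanujan series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We solve Lusin's problem for expansions of arithmetical
functions in Ramanujan sums and find its critical exponent. The series
$\sum a_qc_q(n)$ converges for almost all profinite integers $n$ if
$\sum|a_q|^2\varphi(q)(\log\log q)^{\gamma}<\infty$ with $\gamma>1/2$,
and this is false for every $\gamma<1/2$. In particular Carleson's
theorem fails for these series. There is even a continuous function
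whose expansion is, almost everywhere, neither convergent nor Ingham
summable.
\end{abstract}

\section{Introduction}
Write an arithmetical function as $f(n)=\sum_{k|n}f'(k)$. Its mean value
\[
\mathbf M(f)=\lim_{x\to\infty}\frac1x\sum_{n\leqslant x}f(n)
\]
is then the sum of $\sum f'(k)/k$ by Ingham's method, which assigns to
a series $\sum u_k$ the limit of $\sum_{k\leqslant x}\frac
kx\left[\frac xk\right]u_k$. Zacharovas \cite{zacharovas} proved that
this limit exists and equals $u$ if and only if
\begin{equation}\label{tauber}
\sum_{k\leqslant x}\frac kx\left[\frac xk\right]u_k\log k=o(\log x)
\end{equation}
and $\sum u_kk^{-\sigma}\to u$ as $\sigma\downarrow0$.

In the theory from which this question comes, Wintner's theory of
Eratosthenian averages \cite{wintner}, the mean value is the first term
of a Fourier series. Following Ramanujan \cite{ramanujan} and
Carmichael \cite{carmichael} one writes
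\begin{equation}\label{expansion}
f(n)\sim\sum_{q=1}^\infty\hat f(q)c_q(n),\qquad
c_q(n)=\sum_{\substack{a\bmod q\\(a,q)=1}}e^{2\pi ian/q},\qquad
\hat f(q)=\frac{\mathbf M(fc_q)}{\varphi(q)},
\end{equation}
and asks whether the series represents $f$.

Mean values of periodic functions are integrals with respect to the
Haar measure on the ring $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ of
profinite, or polyadic, integers (see \cite{novoselov}). The words
\emph{almost everywhere} will refer to this measure. A function on
$\widehat{\mathbb Z}$ is called \emph{even} if it depends only on the
set of natural numbers dividing its argument. The functions
$c_q/\sqrt{\varphi(q)}$ form an orthonormal basis of the even functions
in $L^2(\widehat{\mathbb Z})$. Lusin's problem for this basis asks
whether (\ref{expansion}) converges almost everywhere for every such
function. For trigonometric series the answer is Carleson's theorem
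\cite{carleson}. For Ramanujan series the answer is negative, and we
can say by how much.

\begin{thm}\label{T_weyl}
If $\gamma>1/2$, then the condition
\begin{equation}\label{weyl}
\sum_{q\geqslant3}|a_q|^2\varphi(q)(\log\log q)^\gamma<\infty
\end{equation}
implies that $\sum_qa_qc_q(n)$ converges almost everywhere. If
$0\leqslant\gamma<1/2$, then there are $a_q$ satisfying (\ref{weyl})
for which the series diverges almost everywhere.
\end{thm}

This should be compared with the classical theorem on general
orthogonal series, which gives convergence with $(\log q)^2$ in place
of $(\log\log q)^\gamma$. We know of no earlier improvement of that
factor for Ramanujan series. We state the underlying inequality in the
form in which we will use it.

\begin{thmabc}[Menshov, Rademacher; see \cite{kashin}]\label{MR}
Suppose that $g_1,\dots,g_N\in L^2$ and
$\beta_1,\dots,\beta_N\geqslant0$ satisfy $\|\sum_{i\in
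I}g_i\|_2^2\leqslant\sum_{i\in I}\beta_i$ for every interval $I$. Then
\[
\Bigl\|\max_I\Bigl|\sum_{i\in I}g_i\Bigr|\Bigr\|_2^2
\ll(\log2N)^2\sum_i\beta_i .
\]
\end{thmabc}

Neither continuity nor smoothing of the partial sums removes the
divergence. Put
\begin{equation}\label{abel}
S_xf=\sum_{q\leqslant x}\hat f(q)c_q,\qquad
\mathcal A_xf=\sum_q\hat f(q)c_qe^{-q/x}=\int_0^\infty
S_{xu}f\,e^{-u}\,du .
\end{equation}

\begin{thm}\label{T_continuous}
If $f\in L^2(\widehat{\mathbb Z})$ is even and $\gamma>1/4$, then
$S_xf(n)=o((\log\log x)^\gamma)$ almost everywhere. On the other hand,
there is a real continuous even function $F$ such that, for almost all
$n$ and all $0\leqslant\gamma<1/4$,
\[
\limsup_{x\to\infty}\frac{|S_xF(n)|}{(\log\log x)^\gamma}
=\limsup_{x\to\infty}\frac{|\mathcal A_xF(n)|}{(\log\log x)^\gamma}
=\infty .
\]
\end{thm}

The restrictions to $\mathbb N$ of continuous even functions are the
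uniformly almost even functions. Hildebrand \cite{hildebrand} proved
that their expansions converge at every natural number. So the
expansion of $F$ converges on the dense subset $\mathbb N$ of
$\widehat{\mathbb Z}$ and diverges almost everywhere.

The positive parts of both theorems come from an inequality for
ordinary mean values.

\begin{thm}\label{T_maximal}
For all $\varepsilon>0$, $Q\geqslant16$ and complex $a_q$,
\[
\mathbf M\Bigl(\max_{x\leqslant Q}\Bigl|\sum_{q\leqslant
x}a_qc_q\Bigr|\Bigr)\ll_\varepsilon(\log\log Q)^{1/4+\varepsilon}
\Bigl(\sum_{q\leqslant Q}|a_q|^2\varphi(q)\Bigr)^{1/2}.
\]
The number $1/4$ cannot be replaced by a smaller one.
\end{thm}

Apart from Hildebrand's theorem, the earlier convergence results mostly
concern absolute convergence, as in Delange \cite{delange}, or additive
and multiplicative functions; see \cite{schwarz}, \cite{murty} and, in
the profinite setting, \cite{duy}. If the series is summed over the $q$
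without large prime factors, as in \cite{coppola}, its partial sums
form a martingale. The difficulty lies in ordering the $q$ by size. The
$\ell^p$ norms of single projections onto fractions with bounded
denominator are a different question, for which see \cite{slomian}.

The exponent $1/4$ has the following origin. A typical $n$ has
$L+O(\sqrt L)$ prime factors up to $Q$, where $L=\log\log Q$. We show
that a partial sum can be large only near a divisor $D$ of $n$ from a
short list. Such a $D$ has at most about $\sqrt L$ prime factors, since
otherwise its multiples would not be typical. A martingale argument
then gives square root cancellation among the contributions of these
factors. This last step is related to the use of tree martingales by
Schipp and Weisz for Walsh series \cite{weisz}. Our method does not
decide the case $\gamma=1/2$ of Theorem \ref{T_weyl}.

Finally we return to summation methods. For $\sigma>0$, multiplication
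of $\hat f(q)$ by $q^{-\sigma}$ is an average of conditional
expectations, and the resulting series converges absolutely almost
everywhere. Hence $\sum\hat f(q)c_q(n)q^{-\sigma}\to f(n)$ almost
everywhere if $f$ is continuous and even. By the theorem of Zacharovas,
Ingham summability of (\ref{expansion}) then depends only on the
Tauberian condition (\ref{tauber}). Ingham summability implies Abel
summability \cite[Appendix IV]{hardy}. So Theorem \ref{T_continuous}
shows that this condition can fail almost everywhere.

\section{Proofs}
We write $\PP$, $\E$ and $\|\cdot\|$ for the Haar measure, its integral
and the $L^2$ norm. The letters $c$ and $C$ denote positive absolute
constants which may change from line to line. For squarefree $m$, the
product of its prime factors lying in $I$ is $m_I$, and
$m_{\leqslant y}$, $m_{>y}$, etc.\ have the corresponding meaning. The
greatest and least prime factors of $m$ are $P^+(m)$ and $P^-(m)$, with
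$P^+(1)=1$ and $P^-(1)=\infty$.

We begin with the upper bound. Let $Q$ be large and put
\[
X=\log Q,\quad L=\log X,\quad B=(\log L)^2,\quad J=\sqrt L\log L,\quad
h_0=X^{-102}.
\]
The first lemma will allow us to round the numbers $\log q$.

\begin{lem}\label{L_short}
Let $f=\sum_{q\leqslant Q}a_qc_q$ and $\delta=X^{-100}$. There is an
event $\mathcal B$ of probability $O(X^{-10})$ such that
\[
\E\,\one_{\mathcal B^c}\sup_x\sum_{x<q\leqslant
xe^\delta}|a_qc_q(n)|\ll\|f\| .
\]
\end{lem}
\begin{proof}
Write $q=dm$ with $d=(q,n)$, so that $|c_q(n)|\leqslant d$. The square
of the contribution of the terms with $m>X^{10}$ is
\[
\ll\Bigl(\sum_q|a_q|^2\varphi(q)\frac{(q,n)}{\tau(q)}\Bigr)
\Bigl(X\sum_{d|n,\,d\leqslant Q}\tau(d)
\sum_{\substack{m>X^{10}\\x<dm\leqslant xe^\delta}}\frac{\tau(m)}m\Bigr).
\]
The first factor has expectation at most $\|f\|^2$. By Dirichlet's
formula for $\sum\tau(m)$ the innermost sum is $O(X^{-5})$, so the
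supremum of the second factor has expectation $O(X^{-2})$.

Let $\mathcal B$ be the event that one of the intervals contains two
distinct numbers $dm,d'm'\leqslant Q$ with $d|n$, $d'|n$ and
$m,m'\leqslant X^{10}$. After cancelling $(d,d')$ we have $dd'|n$ and
$d,d'\gg X^{90}$. For given $d,m,m'$ the sum of $1/d'$ is $O(X^{-90})$,
so $\PP(\mathcal B)\ll X^{21-90}$. Outside $\mathcal B$ at most one
term remains, and $\|\max_q|a_qc_q|\|\leqslant\|f\|$.
\end{proof}

Let $\ell$ be the completely additive function with
$\ell(p)=h_0[(\log p)/h_0]$. For $q\leqslant Q$ it takes $O(X^{103})$
values, and $0\leqslant\log q-\ell(q)\leqslant\delta$. We denote by
$\Pi_Ig$ the part of the expansion of $g$ with $\ell(q)\in I$, and put
\[
g^*=\max_U|\Pi_{\leqslant U}g|,\qquad
\osc(g;I)=\max_{I'\subset I}|\Pi_{I'}g| ,
\]
where $I'$ runs over intervals. Theorem \ref{MR} gives, for all $h>0$,
\begin{equation}\label{crude}
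\|g^*\|\ll L\|g\|,\qquad
\E\sum_{k\in\mathbb Z}\osc\bigl(g;(kh,kh+h]\bigr)^2\ll L^2\|g\|^2 .
\end{equation}

From here to the end of the proof of Theorem \ref{Tmain}, all primes lie
in $(e^B,Q]$. The letters $d,D,e,m,q,s$ denote squarefree products of
such primes, and $n$ is identified with the product of those which
divide it. Put
\[
\xi_q=\one_{q|n},\qquad \chi_q=\prod_{p|q}\Bigl(\xi_p-\frac1p\Bigr)
=\frac{c_q}q,\qquad \sigma_q=\|\chi_q\|^2=\frac{\varphi(q)}{q^2}.
\]
A \emph{polynomial} is a sum $\sum_{q\leqslant Q}b_q\chi_q$. We call
$m$ \emph{good} if
\[
\omega(m_{(y,z]})\leqslant1.1\log\frac{\log z}{\log y}+C_0\log L
\qquad\hbox{for all }1<y<z .
\]
Apply Chernoff's bound to the $O(L^2)$ relevant pairs for which
$\log\log y$ and $\log\log z$ are integers. This shows that the event
$\mathcal G=\{n\hbox{ is good}\}$ has probability $1-O(L^{-10})$ if
$C_0$ is large enough. Divisors of a good number are good, and a good
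$m$ satisfies
\begin{equation}\label{good}
\omega(m)\leqslant2L,\quad
\tau(m_{(y,z]})\leqslant L^C\Bigl(\frac{\log z}{\log y}\Bigr)^{4/5},
\quad\log m_{\leqslant y}\leqslant C_1\log L\log y .
\end{equation}
Note that $\omega(m)\leqslant2L$ implies $m/\varphi(m)\leqslant2$.

Put $A=C_2\log L$, where $C_2$ is large compared with $C_1$. We call
$q$ \emph{regular} if $\log q_{\leqslant y}\leqslant A\log y$ for all
$y>1$. Good numbers are regular. A polynomial is regular if it involves
only regular $q$.

\begin{lem}\label{L_irregular}
If a polynomial $g$ involves no regular $q$, then $\|\one_{\mathcal
G}g^*\|\ll\|g\|$.
\end{lem}
\begin{proof}
Fix $y$, let $\theta=1/\log y$, and let $T$ multiply $\chi_q$ by
$q_{\leqslant y}^\theta$. For $p\leqslant y$ put $u=\theta\log p$ and
$z=e^u$. Then
\begin{multline*}
\E\,z^{-4\xi_p}|a+zb\chi_p|^2\leqslant|a|^2+Cu\sigma_p|ab|
+\sigma_p|b|^2\Bigl(\frac{z^2}p+\Bigl(1-\frac1p\Bigr)z^{-2}\Bigr)\\
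\leqslant(1+Cu/p)\bigl(|a|^2+\sigma_p|b|^2\bigr),
\end{multline*}
because the last bracket in the first line is at most $1-u/2$. Taking
the tensor product over $p$ gives $\E\,n_{\leqslant
y}^{-4\theta}|Tg'|^2\ll\|g'\|^2$ for every polynomial $g'$. Hence
$\|\one_{\mathcal G}Tg'\|\ll L^{2C_1}\|g'\|$.

If $q$ is not regular, then $q_{\leqslant y}^\theta>e^{A/3}$ for one of
the $O(L)$ values $y=\exp(e^i)$. Split $g$ according to the first such
$y$ and apply the above bound to $T^{-1}$ of each part. We get
$\|\one_{\mathcal G}g\|\ll L^{-1}\|g\|$. The same holds for every
$\Pi_Ig$, so Theorem \ref{MR} applies.
\end{proof}

The next three lemmas rest on one estimate, which uses the fact that
$\log2<1$. Let $h\geqslant h_0$, and suppose that $Z>e^{B/2}$ and $\log
Z\geqslant he^B/(8A)$. Put
\[
w=e^{h/A},\qquad \tau_Z=\max_{m\ \mathrm{good}}\tau(m_{(w,Z^2]}),\qquad
\delta_Z=\frac h{\log Z}+Z^{-1/2}.
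\]
By (\ref{good}), $\tau_Z\leqslant L^C\min(h^{-1}\log Z,\log Z)^{4/5}$.
Together with the Brun--Titchmarsh inequality this gives, for intervals
$I$ of length $O(h)$,
\begin{equation}\label{gain}
\sum_{\substack{Z<p\leqslant Z^2\\ \ell(p)\in I}}\frac1p\ll\delta_Z,
\qquad \tau_Z\delta_Z\leqslant L^Ce^{-B/5}.
\end{equation}
Also $\ell(m_{\leqslant w})\leqslant h$ for good $m$.

We first show that the partial sums hardly move away from the divisors
of $n$. An interval $(kh,kh+h]$ is called \emph{remote} if its distance
from $\ell(D)$ exceeds $Ahe^B$ for every $D|n$.

\begin{lem}\label{L_remote}
For $h\geqslant h_0$ and every regular polynomial $g$,
\[
\E\,\one_{\mathcal G}\sum_{I\ \mathrm{remote},\ |I|=h}|\Pi_Ig|^2\ll
e^{-B/6}\|g\|^2 .
\]
\end{lem}
\begin{proof}
Let $y=\exp(he^B)$. By telescoping,
\[
\chi_q=\chi_{q_{\leqslant y}}\xi_{q_{>y}}
-\sum_{p|q,\ p>y}\frac1p\,\xi_{q_{(y,p)}}\chi_{q_{\leqslant
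y}}\chi_{q_{>p}} .
\]
If $\ell(q)$ lies in a remote interval, the first term vanishes because
$q$ is regular. Split the primes $p$ into $O(L)$ ranges $(Z,Z^2]$ with
$Z=y^{2^i}$. For remote $I$ we obtain
\[
\Pi_Ig=-\sum_Z\sum_{d|n_{(y,Z^2]}}G_{Z,d,I},\qquad
G_{Z,d,I}=\sum_m\chi_m\sum_p\frac{b_{dpm}}p ,
\]
where $p\in(Z,Z^2]$, $(dpm)_{(y,p)}=d$ and $\ell(dpm)\in I$. The
function $G_{Z,d,I}$ is independent of $\xi_d$. By Cauchy's inequality,
orthogonality and (\ref{gain}), the quantity to be estimated is
\[
\ll L\sum_Z\tau_Z\sum_{d\ \mathrm{good}}\frac1d\sum_I\|G_{Z,d,I}\|^2
\ll L\sum_Z\tau_Z\delta_Z\sum_{d\ \mathrm{good}}\sum_{p,m}
\sigma_{dpm}|b_{dpm}|^2 .
\]
Each $q=dpm$ occurs $O(L)$ times, since $d$ and $p$ are determined by
$q$ and $\omega(d)\leqslant2L$. The lemma follows from (\ref{gain}).
\end{proof}

Near a divisor $D$ of $n$, only those $q$ matter which have the same
large prime factors as $D$.

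\begin{lem}\label{L_near}
Let $g=\sum b_q\chi_q$ be a polynomial, $h\geqslant h_0$,
$Y=\exp(he^B)$ and $v\leqslant0$. Let $g^D$ be the part of $g$ with
$q_{>Y}\ne D_{>Y}$. Then for every $z$
\[
\E\,\one_{\{n_{<z}\ \mathrm{good}\}}\max_{D|n_{<z}}
\osc\bigl(g^D;\ell(D)+v+[-h,h]\bigr)^2\ll e^{-B/6}\|g\|^2 .
\]
\end{lem}
\begin{proof}
Suppose that $D$ is good, $q_{>Y}\ne D_{>Y}$ and
$\ell(q)\leqslant\ell(D)+h$. Then some prime factor of $D$ exceeding
$Y_1=Y^{1/(4A)}$ does not divide $q$. Otherwise $q$ would have an
additional prime factor above $Y$, and
$\ell(q)-\ell(D)\geqslant\frac12\log Y-A\log Y_1>h$.

Let $p$ be the greatest prime factor of $D$ not dividing $q$, and put
$d=D_{>p}$. Then $q=dm$, $p\nmid m$ and $\ell(m)\leqslant2A\log p$. The
prime $p$ lies in one of $O(L)$ ranges $(Z,Z^2]$ with $Z=Y^{2^i}$,
$i\in\mathbb Z$, and (\ref{gain}) applies to each of them. Define
$g_{d,Z}=\sum_mb_{dm}\chi_m$, where $\ell(m)\leqslant4A\log Z$ and, in
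the case $Z<Y$, also $m_{>Y}>1$. Let $g_{d,Z,p}$ be the part of this
sum with $p|m$. For every interval $I\subset\ell(D)+v+[-h,h]$ we then
have
\[
\Pi_Ig^D=\sum_{p|D,\ p>Y_1}\chi_d\,
\Pi_{I-\ell(d)}(g_{d,Z}-g_{d,Z,p}),\qquad d=D_{>p}.
\]
For a polynomial $g'$ put
\[
\Theta_p(g')=\one_{\{n_{<p}\ \mathrm{good}\}}\sum_{s|n_{(w,p)}}
\osc\bigl(g';\ell(ps)+v+[-h,2h]\bigr)^2 .
\]
The quantity $\Theta_p(g_{d,Z}-g_{d,Z,p})$ is independent of
$\xi_{dp}$. Hence the expectation in the lemma is
\[
\ll L\sum_Z\sum_{\substack{d\ \mathrm{good}\\P^-(d)>Z}}\frac1d
\sum_{Z<p\leqslant Z^2}\frac1p\,
\E\bigl(\Theta_p(g_{d,Z})+\Theta_p(g_{d,Z,p})\bigr).
\]
In the first term at most $\tau_Z$ numbers $s$ occur for a given $n$.
Summing over $p$ for each $s$, and using (\ref{gain}) and
(\ref{crude}), we get $O(\tau_Z\delta_ZL^2\|g_{d,Z}\|^2)$. The second
term contributes
\[
\ll\tau_ZZ^{-1}L^2\sum_p\|g_{d,Z,p}\|^2\ll
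\tau_Z\delta_ZL^2A\|g_{d,Z}\|^2 ,
\]
since each $m$ has at most $8A$ prime factors above $Z$.

In a representation $q=dm$ of the above kind, $m$ is determined by the
divisor $m_{>Z}$ of $q_{(Z,Z^{8A}]}$. The latter number has $O(\log L)$
prime factors, as $d$ is good. So
$\sum_d\|g_{d,Z}\|^2/d\leqslant L^C\|g\|^2$, and (\ref{gain}) completes
the proof.
\end{proof}

The following lemma will bound the increments of our martingale.

\begin{lem}\label{L_increment}
Let $\kappa\geqslant1$ be fixed, and let $g$ be a regular polynomial
involving only primes less than $p$. Then
\[
\sum_e\frac{\kappa^{\omega(e)}}e\,\E\,\one_{\{n_{<p}\ \mathrm{good}\}}
\max_{m|n_{<p}}\bigl|\Pi_{>\ell(em)-\ell(p)}\,g\bigr|^2
\ll_\kappa A^\kappa B^2\|g\|^2,
\]
where $e$ runs over the products of primes from $(p,p^{2A}]$, including
$e=1$.
\end{lem}
\begin{proof}
Let $h=\exp(-2B)\log p$. As $U$ runs over $h\mathbb Z$ there are only
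$\exp(O(B))$ different sums $\Pi_{>U}g$. Also
$\sum_e\kappa^{\omega(e)}/e\ll_\kappa A^\kappa$. So Theorem \ref{MR}
gives the stated bound if the thresholds are rounded to $h\mathbb Z$.
The rounding error is at most $\osc(g;\ell(em)-\ell(p)+[-h,h])$.

For $e=1$ we apply Lemma \ref{L_near} with $v=-\ell(p)$ and $z=p$. No
$q$ with $\ell(q)$ in the interval in question has $q_{>Y}=m_{>Y}$,
because $A\log Y+h<\ell(p)$. So the lemma bounds the whole error.

For $e>1$ we replace $m$ by $m_{>w}$ and lengthen the interval by $h$.
We then sum first over one prime factor of $e$, in the ranges $(Z,Z^2]$
with $Z=p^{2^i}$. By (\ref{gain}) and (\ref{crude}) the errors
contribute $\ll_\kappa A^\kappa\sum_Z\tau_Z\delta_ZL^2\|g\|^2\ll
A^\kappa\|g\|^2$.
\end{proof}

We now come to the main estimate.

\begin{thm}\label{Tmain}
Every polynomial $f$ satisfies $\E f^*\ll_\varepsilon
L^{1/4+\varepsilon}\|f\|$.
\end{thm}
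\begin{proof}
By (\ref{crude}) we may discard any event of probability $O(L^{-10})$.
By Lemma \ref{L_irregular} we may assume that $f=\sum b_q\chi_q$ is
regular, and we normalize $\|f\|=1$. For $y<P^-(D)$ put
\[
f_{D,y}=\sum_{P^+(m)\leqslant y}b_{Dm}\chi_m,\qquad
f_D=\sum_{P^+(m)<P^-(D)}b_{Dm}\chi_m .
\]
A number $q$ has at most one factorization $Dm$ of this kind with
$\omega(D)=j$. Therefore
\begin{equation}\label{parseval}
\sum_{\omega(D)=j}\frac{\|f_D\|^2}D\leqslant2\qquad(0\leqslant
j\leqslant2L).
\end{equation}

\emph{Step 1. Marked divisors.} Let $\mathcal H$ be the set of the
numbers $h_j=2^jh_0$ with $0\leqslant j\leqslant200L$. Let $\mathcal
V_D$ consist of $0$ and of all $v$ such that $\ell(D)+v\in h\mathbb Z$
and $|v|\leqslant he^{5B}$ for some $h\in\mathcal H$. Put
\[
\Lambda_D=\max_{y<P^-(D)}\max_{v\in\mathcal V_D}|\Pi_{\leqslant
v}f_{D,y}| .
\]
This depends only on $n_{<P^-(D)}$. The inner maximum is a
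submartingale in $y$, and $\log|\mathcal V_D|\ll B$. So Doob's
inequality and Theorem \ref{MR} give $\E\Lambda_D^2\ll B^2\|f_D\|^2$.
By (\ref{parseval}),
\begin{equation}\label{lambda}
\E\sum_{D|n,\ \omega(D)\leqslant J}\Lambda_D^2\ll JB^2 .
\end{equation}
We call $D>1$ \emph{marked} if $\omega(D)\leqslant J$ and
$\Lambda_D\geqslant1/(4L)$. Outside an event of probability
$O(L^{-10})$ the following statements hold.
\begin{enumerate}
\item[(i)] The number $n$ is good and has at most $L^{20}$ marked
divisors.
\item[(ii)] For every $h\in\mathcal H$, the remote intervals of length
$h$ satisfy $|\Pi_If|<1/L$.
\item[(iii)] If $h\in\mathcal H$, $Y=\exp(he^B)$, $D|n$, $d=D_{>Y}$ and
$I\subset\ell(D)+[-h,h]$ is an interval, then
$|\Pi_If|\leqslant|\Pi_{I-\ell(d)}f_{d,Y}|+1/(2L)$.
\item[(iv)] If $D|n$ and $\omega(D)>J$, then $\Lambda_D<1/(4L)$.
\end{enumerate}
The first three follow from (\ref{lambda}) and Lemmas \ref{L_remote}
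and \ref{L_near}.

For (iv), let $\mu(y)=\sum_{p\geqslant y}1/p\leqslant L$, and let
$\mathcal T$ be the event that $\omega(n_{\geqslant
y})\leqslant\mu(y)+J/2$ for all $y$. The maximal form of Chernoff's
bound gives $\PP(\mathcal T^c)\leqslant e^{-cJ^2/L}=e^{-cB}$. Suppose
that $\mathcal T$ holds and that $D|n$, with $J<\omega(D)\leqslant2L$
and $y=P^-(D)$. Then $n$ has at most $\mu(y)-J/2$ prime factors
$p\geqslant y$ not dividing $D$, while their expected number is at
least $\mu(y)-1$. This event has probability at most $e^{-cB}$ and is
independent of $(\xi_D,\Lambda_D)$. Thus
\[
\E\,\one_{\mathcal T}\sum_{D|n,\
J<\omega(D)\leqslant2L}\Lambda_D^2\ll LB^2e^{-cB},
\]
which proves (iv).

\emph{Step 2. Reduction to marked divisors.} We claim that (i)--(iv)
imply
\begin{equation}\label{reduction}
f^*\leqslant|f|+\max_{D|n\ \mathrm{marked}}|\Pi_{>\ell(D)}f|
+4\max_{D|n,\ \omega(D)\leqslant J}\Lambda_D+O(1).
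\end{equation}
Given $0\leqslant U\leqslant X$, put $U_j=h_j[U/h_j]$ and
$I_j=(U_{j+1},U_j]$. Then $\Pi_{\leqslant U}f=b_1+\sum_j\Pi_{I_j}f$. If
all $|\Pi_{I_j}f|$ are less than $1/L$, this is $O(1)$. Otherwise take
the least $j$ with $|\Pi_{I_j}f|\geqslant1/L$ and write $h=h_j$. We
have $\Pi_{\leqslant U}f=\Pi_{\leqslant U_j}f+O(1)$.

Choose $H\in\mathcal H$ with $2Ahe^B\leqslant H<4Ahe^B$. By (ii) there
is a divisor $D_0$ of $n$ with $I_j\subset\ell(D_0)+[-H,H]$. Let $D$ be
the product of its prime factors above $\exp(He^B)$. Both endpoints of
$I_j$ are within $he^{3B}$ of $\ell(D)$, so (iii) gives
$\Lambda_D\geqslant1/(4L)$. By (iv), either $D$ is marked or $D=1$.

Let $U'$ be $\ell(D)$ rounded up to $h\mathbb Z$. By (iii) again,
\[
|\Pi_{\leqslant U'}f-\Pi_{\leqslant\ell(D)}f|\leqslant2\Lambda_D+1 .
\]
Now choose $H'\in\mathcal H$ with $he^{3B}\leqslant H'<2he^{3B}$, and
let $D'$ be the product of the prime factors of $D$ above
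$\exp(H'e^B)$. The points $U'$ and $U_j$ lie in $h\mathbb Z$, within
$H'$ of $\ell(D)$ and within $he^{5B}$ of $\ell(D')$. A third
application of (iii) gives
\[
|\Pi_{\leqslant U_j}f-\Pi_{\leqslant U'}f|\leqslant2\Lambda_{D'}+1 .
\]
This proves (\ref{reduction}).

\emph{Step 3. The martingale.} For $y\geqslant P^-(D)$ put
\[
Z_D(y)=\sum_{\substack{\ell(q)>\ell(D)\\P^+(q/(q,D))\leqslant y}}
b_q\frac{\varphi((q,D))}{(q,D)}\,\chi_{q/(q,D)} .
\]
This depends only on $n_{\leqslant y}$, and $Z_D(Q)=\Pi_{>\ell(D)}f$
when $D|n$. For $P^-(d)>y$ let
\[
\mathcal D(d,y)=\{dm:\ m|n_{\leqslant y},\ m>1,\ dm\hbox{ is marked}\}.
\]
We say that the pair $(d,y)$ is \emph{alive} if $dn_{\leqslant y}$ is
good and $|\mathcal D(d,y)|\leqslant L^{20}$. With $r=20\log L$ define
\[
N(d,y)=\one_{\{(d,y)\ \mathrm{alive}\}}
\Bigl(\sum_{D\in\mathcal D(d,y)}|Z_D(y)|^r\Bigr)^{1/r},\qquad
\Phi(y)=\sum_{P^-(d)>y}\frac{\E N(d,y)^2}d .
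\]
Under (i), the first maximum in (\ref{reduction}) is at most $N(1,Q)$.
Also $\Phi(e^B)=0$ and $\Phi(Q)=\E N(1,Q)^2$.

Consider the passage from $y=p-1$ to $y=p$, and let $P^-(d)>p$. For
$D=dm\in\mathcal D(d,p-1)$ we have $Z_D(p)=Z_D(p-1)+\chi_pW_{D,p}$,
where
\begin{equation}\label{W}
W_{D,p}=\sum_{e|d}\frac{\varphi(d/e)}{d/e}\,
\Pi_{>\ell(em)-\ell(p)}f_{pd/e}
\end{equation}
depends only on $n_{<p}$. If $p|n$, then $\mathcal D(d,p)$ also
receives the elements of $\mathcal D(dp,p-1)$, for which $Z_D$ does not
change, and the element $dp$ if it is marked. If $(d,p)$ is alive, then
so is $(d,p-1)$, and so is $(dp,p-1)$ when $p|n$.

The second derivative of $t\mapsto\|a+tb\|_{\ell^r}^2$ is at most
$2r\|b\|_{\ell^r}^2$. Hence, for vectors $a,b$ with at most $L^{20}$
coordinates,
\[
\E\|a+\chi_pb\|_{\ell^r}^2\leqslant\|a\|_{\ell^r}^2+\frac{Cr}p
\|b\|_{\ell^\infty}^2 .
\]
The square of the $\ell^r$ norm is subadditive over disjoint sets of
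coordinates. Summing over $d$ with the weight $1/d$, and then over $p$,
we obtain $\Phi(Q)\ll r\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_p\sum_{P^-(d)>p}\frac1{dp}\,
\E\,\one_{\{(d,p-1)\ \mathrm{alive}\}}\max_{D\in\mathcal
D(d,p-1)}|W_{D,p}|^2,\\
\Sigma_2&=\sum_{\substack{D\ \mathrm{good}\\
1\leqslant\omega(D)\leqslant J}}\frac1D\,\E|Z_D(P^-(D))|^2 .
\end{align*}

Since $f$ is regular, only those $e$ contribute to (\ref{W}) whose
prime factors lie in $(p,p^{2A}]$. A good $d$ has $O(\log L)$ prime
factors in this range. For fixed $\kappa\geqslant1$, Cauchy's
inequality therefore gives
\begin{equation}\label{cauchy}
\Bigl|\sum_ex_e\Bigr|^2\leqslant
L^{C/\kappa}\sum_e\kappa^{\omega(e)}|x_e|^2
\end{equation}
for sums over these $e$. Put $s=pd/e$. Then $P^-(s)=p$, and
$\omega(s)\leqslant J$ unless $\mathcal D(d,p-1)$ is empty. By Lemma
\ref{L_increment} and (\ref{parseval}),
\[
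\Sigma_1\ll_\kappa L^{C/\kappa}A^\kappa B^2\sum_{\omega(s)\leqslant
J}\frac{\|f_s\|^2}s\ll L^{C/\kappa}A^\kappa B^2J .
\]

For $\Sigma_2$, let $p=P^-(D)$. Then
\[
Z_D(p)=\sum_{se=D}\frac{\varphi(s)}s\,\Pi_{>\ell(e)}f_{s,p-1}.
\]
A term $b_{sm}\chi_m$ occurs here only if $m>1$ and all prime factors
of $e$ lie in $(P^+(m),P^+(m)^{2A}]$. We apply (\ref{cauchy}) and
orthogonality, and sum first over $e$. This gives $\Sigma_2\ll_\kappa
L^{C/\kappa}A^\kappa J$.

Choosing $\kappa$ large, we get $\Phi(Q)\ll_\varepsilon
L^{1/2+\varepsilon}$. The theorem now follows from (\ref{reduction})
and (\ref{lambda}).
\end{proof}

We now drop the restriction on the primes and integers considered.

\begin{proof}[Proof of the inequality in Theorem \ref{T_maximal}]
Let $f=\sum_{q\leqslant Q}a_qc_q$. By Theorem \ref{MR} the event
$\mathcal B$ contributes $O(\|f\|)$. So by Lemma \ref{L_short} it is
enough to estimate $\E f^*$.

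Write $q=sq'$, where $s$ is the product of the prime powers $p^k\|q$
with $k\geqslant2$ or $p\leqslant e^B$. Then $f=\sum_sc_sg_s$, where
$g_s$ is a polynomial independent of $c_s$, and
$\sum_s\varphi(s)\|g_s\|^2=\|f\|^2$. We have
$\E|c_s|=2^{\omega(s)}\varphi(s)/s$. Since $\ell$ is additive, Theorem
\ref{Tmain} gives
\[
\E f^*\leqslant\sum_s\E|c_s|\,\E g_s^*\ll_\varepsilon
L^{1/4+\varepsilon}\Bigl(\sum_s\frac{4^{\omega(s)}}s\Bigr)^{1/2}\|f\|
\ll L^{1/4+\varepsilon}B^2\|f\| .\qedhere
\]
\end{proof}

We turn to the lower bound. We first construct a function whose partial
sums are large on a very rare set. Let $K$ be a large integer and put
\[
t=\lceil\log K\rceil,\quad k=K^2t^2,\quad M=k^2,\quad R=Mt^4,\quad
\rho=Kt^3,
\]
\[
V_j=e^MM^{3j},\qquad\alpha_j=e^{2\pi ijK/M}.
\]
Thus $\rho M/R=k/\rho=K/t$. A \emph{pattern} is a sequence of sets of
primes $W_1,\dots,W_M$ such that $V_j<\log p\leqslant eV_j$ for $p\in
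W_j$, and $\sum_{p\in W_j}1/p=R^{-1}+O(R^{-2})$. Let $\eta_j(n)=1$ if a
prime of $W_j$ divides $n$, and $\eta_j(n)=0$ otherwise. The function
of the pattern is
\[
f(n)=\one_{\{\eta_1+\dots+\eta_M=k\}}\prod_j\alpha_j^{\eta_j}.
\]
We say that $n$ \emph{fits} the pattern if $\sum\eta_j=k$, no $W_j$
contains two primes dividing $n$, and
\begin{equation}\label{balanced}
\Bigl|\sum_{j<l\leqslant M}\Bigl(\eta_l-\frac
kM\Bigr)\bar\alpha_l\Bigr|\leqslant10\sqrt{kt}\qquad(0\leqslant j<M).
\end{equation}

\begin{lem}\label{L_pattern}
If $n$ fits the pattern, then $|\mathcal A_xf(n)|\geqslant K/(7t^2)$
for some $x$ with $V_1/2\leqslant\log x\leqslant V_{M+1}$.
\end{lem}
\begin{proof}
With $w=\rho e^{i\theta}$ we have
\[
f=\frac1{2\pi}\int_0^{2\pi}w^{-k}\prod_j\bigl(1+(w\alpha_j-1)\eta_j
\bigr)\,d\theta,\qquad 1-\eta_j=\prod_{p\in
W_j}\Bigl(1-\frac1p-\chi_p\Bigr).
\]
Expand the $j$th factor in the functions $\chi_q$. Form the measure
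which places the value at $n$ of the $q$th term at the point $\log q$.
If $\eta_j(n)=0$, call this measure $\nu_j$. If $p_j\in W_j$ divides
$n$, let $\nu_j$ be this measure divided by $w\alpha_j$ and translated
by $-\log p_j$. Each $\nu_j$ has total mass $1$.

Let $F_j(u)=(\nu_1*\dots*\nu_j)((-\infty,u])$, with
$F_0=\one_{[0,\infty)}$, and let $D=\prod p_j$. Then
\begin{equation}\label{cdf}
S_{De^u}f(n)=\frac{f(n)}{2\pi}\int_0^{2\pi}F_M(u)\,d\theta .
\end{equation}

The product formula for $1-\eta_j$ describes $\nu_j$ as follows. If
$\eta_j=0$, put $\beta_j=0$ and
$\gamma_j=1+(w\alpha_j-1)\E\eta_j$. Then $\nu_j-\gamma_j\delta_0$ is
supported in $(V_j,\infty)$ and has total variation $O(\rho/R)$. If
$\eta_j=1$, put $\beta_j=1/(w\alpha_j)$ and $\gamma_j=1-\beta_j$. Then
$\nu_j-\gamma_j\delta_0-\beta_j\delta_{-\log p_j}$ has total variation
$O(1/R)$.

In both cases $\int e^{|u|/V_j}d|\nu_j|\leqslant C$. So the variation
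of $\nu_1*\dots*\nu_{j-1}$ outside $[-V_j/4,V_j/4]$ is at most
$C^Me^{-M^3/4}\leqslant e^{-M}$. Put $\Omega=\sup_{j,u}|F_j(u)|$. We
obtain
\begin{equation}\label{recursion}
F_j(u)=\gamma_jF_{j-1}(u)+\beta_j+O(\eta_j\Omega/R+e^{-M})
\qquad(|u|\leqslant V_j/2),
\end{equation}
and $|F_j(u)|\leqslant2+O(\Omega/K)$ for $|u|>V_j/2$.

Let $\Gamma_j=\prod_{l>j}\gamma_l$ and
\[
s_j=\sum_{l>j}\alpha_l=\frac{M}{2\pi iK}(1-\alpha_j)+O(1).
\]
Taking logarithms and using (\ref{balanced}), we find
\[
\log\Gamma_j=\frac wRs_j-\frac k{Mw}\bar s_j
+O\Bigl(\frac{\sqrt{kt}}\rho+\frac MR+\frac k{\rho^2}+\frac{k\rho}R
\Bigr).
\]
Hence
\begin{equation}\label{Gamma}
\Gamma_j=1+\frac{e^{i\theta}(1-\alpha_j)+e^{-i\theta}(1-\bar\alpha_j)}
{2\pi it}+O(t^{-3/2}).
\end{equation}
In particular all products of consecutive $\gamma_l$ are bounded.
Applying (\ref{recursion}) downwards for as long as it is valid, we get
$\Omega\ll1+\Omega/K+k/\rho+k\Omega/R$. So $\Omega\ll K$.

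For $-V_1/2\leqslant u<0$ the recursion is valid down to $F_0(u)=0$,
and gives $F_M(u)=\sum_j\beta_j\Gamma_j+O(1)$. By (\ref{Gamma}), the
average of this over $\theta$ is
\[
\frac1{2\pi it\rho}\sum_j\eta_j(\bar\alpha_j-1)
+O\Bigl(\frac k{\rho t^{3/2}}\Bigr).
\]
By (\ref{balanced}) with $j=0$, this equals $(1+o(1))iK/(2\pi t^2)$.
Take $x=De^{-V_1/4}$. The lemma follows from (\ref{abel}), (\ref{cdf})
and $\Omega\ll K$.
\end{proof}

We now superpose many patterns, so that a typical $n$ fits one of them.
Here the choice $M=k^2$ is essential.

\begin{lem}\label{L_block}
There is an absolute constant $c>0$ with the following property. For
all $\varepsilon>0$ and $z>0$ there are $Q>z$ and a real function $g$,
depending only on divisibility by finitely many primes greater than
$z$, such that $|g|\leqslant1$, $\E g=0$ and
\[
\PP\Bigl(\sup_{z\leqslant x\leqslant Q}|\mathcal A_xg|\geqslant
(\log\log Q)^{1/4-\varepsilon}\Bigr)\geqslant c .
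\]
\end{lem}
\begin{proof}
Let $K$ be large and $Q=\exp(V_{M+1})$, so that $\log\log
Q=K^{4+o(1)}$. Number the primes with $V_j<\log p\leqslant eV_j$ in
increasing order, and divide them into $R$ classes according to their
number modulo $R$. Choosing one class uniformly and independently for
each $j$ gives a random pattern, by Mertens' theorem.

Take $N=\lceil k!(R/M)^k\rceil$ independent random patterns, with
functions $f_1,\dots,f_N$. With independent random signs put
\[
G=\sum_l\pm f_l,\qquad H=\sum_l|f_l| .
\]
For the moment let $\E$ and $\PP$ include these random choices.

Let $\omega$ be the number of primes dividing $n$ in all $M$ ranges
together. Given $n$, the variable $H$ is binomial with mean at most
$N(\omega/R)^k/k!\leqslant2(\omega/M)^k$. For fixed $r$ put $s=kr/M$.
Then
\[
\E(\omega/M)^{kr}\leqslant\E e^{s(\omega-M)}
\leqslant\exp\bigl((e^s-1)(M+1)-sM\bigr)\ll_r1,
\]
because $s^2M=r^2$. So $\E H^r\ll_r1$ for every fixed $r$.

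By Hoeffding's inequality for sampling without replacement, at least
half of the $\binom Mk$ vectors $(\eta_j)$ with sum $k$ satisfy
(\ref{balanced}). Hence the number $H'\leqslant H$ of patterns which
$n$ fits has $\E H'\gg N\binom MkR^{-k}\gg1$. By Cauchy's inequality,
$\PP(H'\geqslant1)\gg1$.

If $n$ fits the $l$th pattern, take $x$ from Lemma \ref{L_pattern}.
Whatever the other signs are, one of the two signs of $f_l$ gives
$|\mathcal A_xG(n)|\geqslant K/(7t^2)$. For large $K$ we therefore have
\[
\PP\Bigl(\sup_{z\leqslant x\leqslant Q}|\mathcal A_xG|\geqslant
K/(7t^2)\Bigr)\gg1 .
\]

Let $G'=G\one_{\{H\leqslant K^\varepsilon\}}$. The moment bounds give
$\E|G-G'|^2\ll_\varepsilon K^{-20}$. By (\ref{abel}) and the inequality
of Theorem \ref{T_maximal}, $\E\sup_{x\leqslant Q}|\mathcal
A_x(G-G')|\to0$ as $K\to\infty$. So the last display holds for $G'$
with $8$ in place of $7$. Fix patterns and signs for which it holds as
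a statement about $n$ alone. For $g$ we take either the real or the
imaginary part of $(G'-\E G')/(2K^\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T_weyl} and \ref{T_continuous}]
Suppose that (\ref{weyl}) holds with $\gamma>1/2$. Let $f_j$ be the
part of the series with $2^j<\log\log q\leqslant2^{j+1}$. Then
$\|f_j\|\ll2^{-j\gamma/2}$, and Theorem \ref{T_maximal} gives
$\sum_j\E\max_x|S_xf_j|<\infty$. Hence the series converges almost
everywhere. The first assertion of Theorem \ref{T_continuous} follows
by Kronecker's lemma.

Next we choose $g_\nu$ and $Q_\nu$ successively from Lemma
\ref{L_block}, with $\varepsilon=1/\nu$ and $z=z_\nu$. We require
\[
\log\log z_\nu\geqslant2^{\nu^2},\qquad z_\nu\geqslant Q_{\nu-1}^2,
\qquad z_\nu\geqslant P^3,
\]
where $P$ is the product of all primes used in $g_1,\dots,g_{\nu-1}$.
The function $F=\sum2^{-\nu}g_\nu$ is real, continuous and even, and
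$|\hat F(q)c_q|\leqslant\sqrt q$.

Let $z_\nu\leqslant x\leqslant Q_\nu$. The summands before the $\nu$th
involve only $q\leqslant P$, and contribute at most $1+P^{5/2}/x$ to
$\mathcal A_xF$. The later ones have mean zero and involve only
$q>x^2$, so they contribute $O(1)$. Thus $\mathcal
A_xF=2^{-\nu}\mathcal A_xg_\nu+O(1)$.

The events of Lemma \ref{L_block} for different $\nu$ are independent.
By the Borel--Cantelli lemma, almost every $n$ satisfies
\[
\sup_{z_\nu\leqslant x\leqslant Q_\nu}|\mathcal A_xF(n)|\geqslant
(\log\log Q_\nu)^{1/4-2/\nu}-O(1)
\]
for infinitely many $\nu$. This proves the assertion about $\mathcal
A_xF$. By (\ref{abel}) it implies the assertion about $S_xF$.

Finally, let $0<\gamma<1/2$ and put $a_q=\hat F(q)(\log\log
q)^{-\gamma/2}$ for $q\geqslant3$. These coefficients satisfy
(\ref{weyl}), also with the exponent $0$. Wherever $\sum a_qc_q(n)$
converges, Kronecker's lemma gives $S_xF(n)=o((\log\log
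x)^{\gamma/2})$. So the series diverges almost everywhere.

An exponent smaller than $1/4$ in Theorem \ref{T_maximal} would, by the
first paragraph of this proof, give convergence for some $\gamma<1/2$.
This proves the last assertion of that theorem as well.
\end{proof}

\end{document}
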